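\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\newtheorem{Def}{\bf Definition}[subsection]
\newtheorem{Thm}[Def]{\bf Theorem}
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem*{CorA}{\bf Corollary}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\cb}{\mathrm{cb}}
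\newcommand{\Cr}{C_{\rm red}(\G)}

\title{\bf A short proof of the normalizer dichotomy\\ for bi-exact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Isono's two dichotomy theorems on normalizers, for crossed products by bi-exact quantum groups of Kac type and for continuous cores of quantum group von Neumann algebras. The relative weak compactness theorem of Popa and Vaes is not assumed. It is replaced by an elementary lemma which produces an invariant state from a single completely bounded map.
\end{abstract}

\section{\bf Introduction}

Let $\G$ be a compact quantum group with Haar state $h$, and let $J$ be the modular conjugation on $L^2(\G)$. Following \cite{Is13}, the dual $\hat\G$ is called \textit{bi-exact} if $\Cr$ is exact and there is a u.c.p.\ map $\vartheta\colon \Cr\otimes_{\min}J\Cr J\to\B(L^2(\G))$ for which all the operators $\vartheta(a\otimes b)-ab$ are compact. Isono proved two theorems on normalizers under conditions of this kind. The first extends a theorem of Popa and Vaes on discrete groups \cite[Theorem 1.4]{PV12}.

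\begin{ThmA}[\cite{Is13}]\label{A}
Let $\G$ be of Kac type, with $\hat\G$ weakly amenable and bi-exact. Consider a trace preserving action of $\hat\G$ on a tracial von Neumann algebra $B$, and put $M:=\hat\G\ltimes B$. If $q\in M$ is a projection and $A\subset qMq$ is a von Neumann subalgebra amenable relative to $B$, then at least one of the following holds.
\begin{itemize}
\item[\rm (i)] $A\preceq_M B$.
\item[\rm (ii)] $\cN_{qMq}(A)''$ is amenable relative to $B$ in $M$.
\end{itemize}
\end{ThmA}

The second makes no Kac type assumption. It concerns the continuous core $C_h:=L^\infty(\G)\rtimes_{\sigma^h}\R$, with its canonical trace $\Tr$ and its standard representation on $L^2(\G)\otimes L^2(\R)$. Write $J_h$ for the modular conjugation of $C_h$. \textit{Condition} $\rm(AOC)^+$ \textit{with} $\Cr$ \cite{Is12} asks that the $C^*$-algebra $C_0:=\Cr\rtimes_{\rm r}\R$ be locally reflexive, and that there be a completely positive contraction $\vartheta$ from $C_0\otimes_{\min}J_hC_0J_h$ into $\B(L^2(\G)\otimes L^2(\R))$ with
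\[
\vartheta(a\otimes b)-ab\in\K(L^2(\G))\otimes_{\min}\B(L^2(\R))\qquad(a\in C_0,\ b\in J_hC_0J_h).
\]

\begin{ThmA}[\cite{Is13}]\label{B}
Suppose that $L^\infty(\G)$ has the $W^*$CBAP and that $(L^\infty(\G),h)$ satisfies condition $\rm(AOC)^+$ with $\Cr$. Let $(B,\tau_B)$ be a tracial von Neumann algebra and put $M:=B\vt C_h$. If $q\in M$ is a projection of finite trace and $A\subset qMq$ is an amenable von Neumann subalgebra, then at least one of the following holds.
\begin{itemize}
\item[\rm (i)] $A\preceq_M B\vt L\R$.
\item[\rm (ii)] The $qMq$-$B$-bimodule $qL^2(M)$ is left $\cN_{qMq}(A)''$-amenable.
\end{itemize}
\end{ThmA}

The principal application is the following.

\begin{CorA}[\cite{Is13}]
For $\G$ as in Theorem \ref{B}, a non-amenable von Neumann subalgebra of $L^\infty(\G)$ which is the range of a faithful normal conditional expectation has no Cartan subalgebra.
\end{CorA}

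The hypotheses are checked for free quantum groups and quantum automorphism groups in \cite[Theorem C]{Is13}. That verification is a separate matter, which we neither use nor repeat.

The proofs in \cite{Is13} follow \cite{PV12} and have two long parts. The first is relative weak compactness \cite[Theorem 5.1]{PV11}. It rests on Ozawa's method \cite{Oz10}: one introduces a new norm on approximate identities, chooses an approximate identity which is optimal for that norm, and derives almost invariance from optimality. Later versions of the dichotomy, such as \cite{Is16} and \cite[Section 2]{BDV17}, also go through this theorem or its proof. A shorter argument was known for Cowling--Haagerup constant $1$ \cite{OP07,BHV15}, but it does not reach the generality above. The second long part is a Fourier coefficient estimate, iterated to a contradiction, which shows that the resulting vectors escape to infinity.

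In this paper we prove both theorems without either part.
\begin{itemize}
\item An \textit{arbitrary} approximate identity gives, in the limit, one completely bounded extension of a certain representation. This map gives a vector $\xi$ with $\langle w\xi w^*,\xi\rangle\geq1/2$ for every $w$ in the relevant group. The vector of minimal norm in the closed convex hull of the orbit is then nonzero and invariant (Lemma \ref{key}).
\item Escape to infinity holds because an asymptotically orthogonal bounded sequence is weakly null (Claim 2 in Subsection \ref{common}).
\end{itemize}
Neither argument involves corepresentations, so Theorems \ref{A} and \ref{B} become special cases of one statement, Theorem \ref{general}.

Much of the surrounding framework is not new. The auxiliary algebra $\cN$, the way relative amenability and bi-exactness enter (Claims 1 and 3), and the reduction to trivial actions are due to Popa and Vaes \cite{PV11,PV12}, building on \cite{Oz03,OP07}. We include their proofs. Factorizing a completely bounded map in this context is Ozawa's idea \cite{Oz10}, and biduals are used to obtain normality in \cite{BDV17}. Lemma \ref{key} was suggested by the theorem of Pisier, Christensen--Sinclair and Haagerup that a completely bounded projection yields a conditional expectation (see \cite{Pi95,CS95} and \cite[Appendix A]{BMO19}), although we do not use that theorem. Claim 2 is a weak mixing argument, close in spirit to those in \cite{BIP18,DKEP23}.

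\bigskip
\noindent
As in \cite{Is13}, the algebras in the above statements have separable preduals. Inner products are linear in the first variable, and $\odot$ is the algebraic tensor product.

\section{\bf Preliminaries}

\subsection{\bf Compact quantum groups}\label{CQG}

The coefficients $u_{ij}$ of the irreducible unitary corepresentations of $\G$ span a dense $*$-subalgebra $\mathrm{Pol}(\G)\subset\Cr$. This subalgebra is also spanned by eigenvectors of the modular group $\sigma^h$.

\bigskip
{\bf $\bullet$ Crossed products}
\bigskip

In the setting of Theorem \ref{A}, the span of $B\,\mathrm{Pol}(\G)$ is $\sigma$-weakly dense in $M=\hat\G\ltimes B$. The trace of $M$ is $\tau_B\circ E_B$, where $E_B(bu)=h(u)b$. The dual coaction \cite{BS93} is the normal unital $*$-homomorphism
\[
\Delta\colon M\to M\vt L^\infty(\G),\qquad \Delta(bu_{ij})=\sum_k bu_{ik}\otimes u_{kj}.
\]

\bigskip
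{\bf $\bullet$ Continuous cores}
\bigskip

The core $C_h$ is generated by the operators $1\otimes\lambda_t$, which generate $L\R$, and by the operators $(\pi_h(a)\xi)(t)=\sigma^h_{-t}(a)\xi(t)$ for $a\in L^\infty(\G)$. The trace is semifinite on $L\R$, and the trace preserving conditional expectation onto $L\R$ sends $\pi_h(a)(1\otimes\lambda_t)$ to $h(a)(1\otimes \lambda_t)$.

\subsection{\bf Weak amenability and the $\bf W^*$CBAP}\label{CBAP}

A von Neumann algebra $C$ has the $W^*$\textit{CBAP} if $\id_C$ is a point $\sigma$-weak limit of a net of normal finite rank maps $\varphi_n\colon C\to C$ with $\Lambda:=\sup_n\|\varphi_n\|_\cb<\infty$. In that case
\begin{equation}\label{slice}
(\id\otimes\varphi_n)(x)\to x\quad\sigma\text{-weakly}\qquad(x\in B\vt C)
\end{equation}
for any von Neumann algebra $B$, since the net is bounded and converges against product functionals.

Weak amenability of $\hat\G$ means that $L^\infty(\G)$ has such a net consisting of finitely supported multipliers. The $\rm W^*$CBAP passes to crossed products by amenable locally compact groups \cite[Section 4]{AD95}, in particular to continuous cores.

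A $C^*$-algebra $C_0$ is \textit{locally reflexive} if the inclusion of each finite dimensional subspace $F\subset C_0^{**}$ is a point $\sigma$-weak limit of complete contractions $F\to C_0$. Exact $C^*$-algebras are locally reflexive \cite[Section 9.4]{BO08}. If $C_0\subset C$ is $\sigma$-weakly dense and locally reflexive, then the maps $\varphi_n$ can be chosen with values in $C_0$ \cite[Lemma 2.3.1]{Is12}. Indeed, view $C$ as a direct summand of $C_0^{**}$ and compose $\varphi_n$ with the complete contractions for $F=\varphi_n(C)$. These compositions have cb norm at most $\Lambda$, and $\id_C$ lies in their point $\sigma$-weak closure.

\subsection{\bf Intertwining and relative amenability}

Let $(M,\Tr)$ be semifinite, and let $M_1\subset M$ be a von Neumann subalgebra on which $\Tr$ is semifinite, with trace preserving expectation $E$. Let $q\in M$ be a nonzero projection of finite trace and $A\subset qMq$ a von Neumann subalgebra. We use Popa's criterion \cite{Po03,CH08,HR10}: one has $A\not\preceq_M M_1$ if and only if there is a sequence $a_n\in\cU(A)$ such that
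\begin{equation}\label{popa}
E(x^*a_ny)\to0\quad\text{strongly}\qquad(x,y\in M).
\end{equation}

Now let $B\subset M$ be a finite von Neumann subalgebra, and let $\cM$ be the commutant of the right $B$-action on $L^2(M)$. Thus $\cM=\langle M,e_B\rangle$ if $M$ is tracial, and $\cM=B\vt\B(L^2(C))$ if $M=B\vt C$. Write $\tau$ for the normalized trace on $qMq$.

\begin{Def}[\cite{OP07,PV11}]\upshape
We say that $A$ is \textit{amenable relative to} $B$, or that the $qMq$-$B$-bimodule $qL^2(M)$ is \textit{left $A$-amenable}, if $q\cM q$ has an $A$-central state whose restriction to $qMq$ is $\tau$.\footnote{Where this definition is recalled in \cite{Is13}, the last condition is misprinted with $A$ in place of $qMq$.}
\end{Def}

We need two standard lemmas; compare \cite[Theorem 2.1]{OP07}. For any von Neumann algebra $\cQ$, each positive $\phi\in\cQ_*$ is implemented by a unique vector $\phi^{1/2}$ in the positive cone of the standard form $L^2(\cQ)$, and the Powers--St\o rmer inequality $\|\phi^{1/2}-\phi'^{1/2}\|^2\leq\|\phi-\phi'\|$ holds \cite{Ha75}. We write $\xi X:=JX^*J\xi$.

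\begin{Lem}\label{day}
Let $p\in\cQ$ be a projection, $\cG\subset\cU(p\cQ p)$ a subgroup, and $\omega$ an $\Ad\cG$-invariant state on $p\cQ p$. Then there is a net of unit vectors $\xi_i=J\xi_i\in pL^2(\cQ)p$ such that $\langle X\xi_i,\xi_i\rangle\to\omega(pXp)$ for $X\in\cQ$ and $\|w\xi_i-\xi_iw\|\to0$ for $w\in\cG$.
\end{Lem}
\begin{proof}
Choose normal states $\omega_i$ on $p\cQ p$ converging to $\omega$ in the weak$^*$ topology. Then $\omega_i\circ\Ad w-\omega_i\to0$ weakly in the predual. After taking convex combinations, this holds in norm. Put $\xi_i:=\omega_i^{1/2}\in L^2(p\cQ p)=pL^2(\cQ)p$ and apply the Powers--St\o rmer inequality.
\end{proof}

\begin{Lem}\label{patch}
Let $P\subset qMq$ be a von Neumann subalgebra with $P'\cap qMq\subset P$. Suppose that, for each nonzero projection $z\in\cZ(P)$, there is a $Pz$-central state on $z\cM z$ which is normal on $zMz$. Then $P$ is amenable relative to $B$.
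\end{Lem}
\begin{proof}
View such a state as a $P$-central state $\chi$ on $q\cM q$. On $qMq$ it equals $\tau(k\,\cdot)$, where $k\in L^1(qMq)_+$ commutes with $P$ and hence is affiliated with $\cZ(P)z$. Choose $\epsilon>0$ with $z':=1_{[\epsilon,\infty)}(k)\neq0$, and put $t:=k^{-1/2}z'\in\cZ(P)$. Then $z'\leq z$, and $\chi(t\cdot t)$ is a $P$-central positive functional which restricts to $\tau(z'\,\cdot)$ on $qMq$. A maximal orthogonal family of projections admitting such a functional therefore has sum $q$. The sum of the corresponding functionals is the required state.
\end{proof}

\section{\bf Invariant states}

\subsection{\bf A lemma on completely bounded extensions}

The next lemma takes the place of weak compactness. We use the factorization theorem \cite[Theorem B.7]{BO08}: a completely bounded map from a $C^*$-algebra into $\B(K)$ has the form $V_1^*\sigma(\cdot)V_2$, with $\sigma$ a $*$-representation and $V_1,V_2$ bounded operators.

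\begin{Lem}\label{key}
Let $D\subset\cN$ be a unital inclusion of $C^*$-algebras and $\psi$ a state on $D$ with GNS triple $(\rho,K,\zeta)$. Let $\cG\subset\cU(D)$ be a subgroup with $\psi\circ\Ad w=\psi$ for all $w\in\cG$. Assume that $\rho$ extends to a completely bounded map $\Psi\colon\cN\to\rho(D)''$. Then $\cN$ has an $\Ad\cG$-invariant state $\omega$ such that, for every bounded net $(d_k)$ in $D$,
\begin{equation}\label{ac}
\psi(d_k^*d_k)\to0\quad\Longrightarrow\quad\omega(d_k^*d_k)\to0.
\end{equation}
\end{Lem}
\begin{proof}
Write $\Psi=V_1^*\sigma(\cdot)V_2$, and extend $\psi,\rho,\sigma,\Psi$ normally to the biduals. Then $\Psi$ still takes values in $\rho(D)''$, and it agrees with $\rho$ on $D^{**}\subset\cN^{**}$. The normal positive functional
\[
\phi:=\|V_1\|^2\langle\sigma(\cdot)V_2\zeta,V_2\zeta\rangle+\|V_2\|^2\langle\sigma(\cdot)V_1\zeta,V_1\zeta\rangle
\]
satisfies
\[
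\|\Psi(X)\zeta\|^2\leq\phi(X^*X),\qquad\|\Psi(X)^*\zeta\|^2\leq\phi(XX^*)\qquad(X\in\cN^{**}).
\]
Let $s\in D^{**}$ be the support of $\psi$, and put $\cQ:=s\cN^{**}s$. Note that $s$ commutes with $\cG$ and that $\rho(s)\zeta=\zeta$.

Fix $w\in\cG$. By invariance of $\psi$, the formula $U\rho(d)\zeta:=\rho(dw)\zeta$ defines a unitary $U\in\rho(D)'$. It commutes with the range of $\Psi$, and $U\zeta=\rho(w)\zeta=\Psi(sw)\zeta$. Hence every projection $p\in\cQ$ satisfies
\begin{align*}
1=\langle\Psi(sw)\zeta,U\zeta\rangle
&=\langle\Psi(pw)\zeta,U\zeta\rangle+\langle U^*\zeta,\Psi((s-p)w)^*\zeta\rangle\\
&\leq\phi(w^*pw)^{1/2}+\phi(s-p)^{1/2}.
\end{align*}
So $\phi(w^*pw)+\phi(s-p)\geq1/2$, that is, $\phi(p)-\phi(w^*pw)\leq\phi(s)-1/2$. The self-adjoint normal functional $\phi-\phi(w^*\cdot w)$ on $\cQ$ vanishes at the unit $s$. Its norm is therefore twice its supremum over projections, and so is at most $2\phi(s)-1$. Put $\xi:=(\phi|_\cQ)^{1/2}\in L^2(\cQ)$, so that $\|\xi\|^2=\phi(s)$. The Powers--St\o rmer inequality gives $\|\xi-w\xi w^*\|^2\leq2\|\xi\|^2-1$, which says that
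\[
\langle w\xi w^*,\xi\rangle\geq1/2\qquad(w\in\cG).
\]
Let $\xi_0$ be the unique vector of minimal norm in the closed convex hull of $\{w\xi w^*\mid w\in\cG\}$. It is nonzero by this inequality, and $w\xi_0w^*=\xi_0$ for all $w\in\cG$ by uniqueness. Thus $\omega(X):=\|\xi_0\|^{-2}\langle sXs\,\xi_0,\xi_0\rangle$ is an invariant state on $\cN$.

Finally, $\psi$ is faithful and normal on $sD^{**}s$. If $(d_k)$ is bounded and $\psi(d_k^*d_k)\to0$, it follows that $sd_k^*d_ks\to0$ $\sigma$-weakly. This gives (\ref{ac}).
\end{proof}

\section{\bf Proofs of main theorems}

\subsection{\bf A common generalization}\label{common}

Let $(C,\Tr)$ be a semifinite von Neumann algebra in standard form on $L^2(C)$, with conjugation $J_C$. Let $C_1\subset C$ be a von Neumann subalgebra on which $\Tr$ is semifinite, with trace preserving expectation $E_1$. Let $e\in\B(L^2(C))$ be a projection such that $ece=eE_1(c)$ for all $c\in C$. Denote by $\cI$ the norm closed left ideal of $\B(L^2(C))$ generated by $\{ec\mid c\in C\}$.

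\begin{Thm}\label{general}
Assume that $C$ has the $W^*$CBAP. Assume also that there are a $\sigma$-weakly dense locally reflexive $C^*$-subalgebra $C_0\subset C$ and a completely bounded map $\vartheta\colon C_0\otimes_{\min}J_CC_0J_C\to\B(L^2(C))$ with $\vartheta(a\otimes b)-ab\in\cI$ for all $a\in C_0$ and $b\in J_CC_0J_C$.

Let $B$ be a tracial von Neumann algebra, $M:=B\vt C$, and $q\in M$ a nonzero projection of finite trace. Let $A\subset qMq$ be amenable relative to $B$. Then $A\preceq_MB\vt C_1$, or $P:=\cN_{qMq}(A)''$ is amenable relative to $B$.
\end{Thm}

\begin{proof}
Put $\cM:=B\vt\B(L^2(C))$ and $E:=\id\otimes E_1$. Suppose that $A\not\preceq_MB\vt C_1$, and fix $a_n\in\cU(A)$ as in (\ref{popa}). Fix maps $\varphi_n\colon C\to C_0$ and a constant $\Lambda$ as in Subsection \ref{CBAP}.

It is enough to find a $P$-central state on $q\cM q$ which is normal on $qMq$. Indeed, let $z\in\cZ(P)$ be a nonzero projection. Then $Az\subset zMz$ is amenable relative to $B$, as one sees by restricting the state and normalizing. The unitaries $a_nz$ satisfy (\ref{popa}), and the normalizer of $Az$ generates an algebra containing $Pz$. So the same construction applies to $Az$. Since $P'\cap qMq\subset A'\cap qMq\subset P$, Lemma \ref{patch} then finishes the proof.

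Rescale the trace of $M$ so that $q$ has trace $1$. Let $K:=L^2(M)q\otimes_AL^2(P)$ be the separated completion of $Mq\odot P$ for
\[
\langle x\otimes y,x'\otimes y'\rangle:=\tau(y'^*E_A(x'^*x)y).
\]
Write $\sL_x$ for the left action of $x\in M$ and $\sR_y$ for the right action of $y\in P$. The unit vector $\zeta:=q\otimes q$ is cyclic for the span of the operators $\sL_x\sR_y$, and
\begin{equation}\label{psi}
\langle\sL_x\sR_y\zeta,\zeta\rangle=\tau(qxq\,E_A(y)).
\end{equation}
We use the following notation:
\begin{align*}
&N_0:=\mathrm{span}\{\sL_{b\otimes1}\sR_y\mid b\in B,\ y\in P\},\qquad N:=N_0'',\qquad\cN:=N\vt C,\\
&\pi\colon\cM\to N\vt\B(L^2(C)),\quad\pi(b\otimes S):=\sL_{b\otimes1}\otimes S,\\
&\theta\colon P\to\cN,\quad\theta(y):=\sR_y\otimes1,\\
&D_0:=\mathrm{span}\,\pi(M)\theta(P)\subset\cN,\qquad D:=\text{the norm closure of }D_0.
\end{align*}
Here $\pi$ is a normal $*$-homomorphism and $\theta$ is a unital $*$-antihomomorphism. Their ranges commute.

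\bigskip
\noindent
{\bf Claim 1.} \textit{The formula $\rho(\pi(x)\theta(y)):=\sL_x\sR_y$ defines a representation of $D$ on $K$, and $\rho$ extends to a completely bounded map $\Psi\colon\cN\to\rho(D)''$.}

\begin{proof}[\bf Proof of Claim 1]
Relative amenability and Lemma \ref{day} give unit vectors $\xi_i\in qL^2(\cM)q$ which are asymptotically $A$-central and satisfy $\langle x\xi_i,\xi_i\rangle\to\tau(qxq)$ for $x\in M$. Identify
\[
L^2(\cM)=L^2(B)\otimes\overline{L^2(C)}\otimes L^2(C)=L^2(M)\otimes L^2(C).
\]
Then $M$ acts from the right on the factor $L^2(M)$, while $b\otimes c$ acts from the left as $(b\otimes1)\otimes c$. The isometry $\iota\colon L^2(M)q\to K$, $x\mapsto x\otimes q$, is left $M$-linear, and $\iota^*\sR_y\iota$ is right multiplication by $E_A(y)$. So the unit vectors $\eta_i:=(\iota\otimes1)\xi_i\in K\otimes L^2(C)$ satisfy
\[
\langle\pi(x)\theta(y)\eta_i,\eta_i\rangle=\langle x\xi_iE_A(y),\xi_i\rangle\longrightarrow\tau(qxq\,E_A(y)).
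\]
Therefore (\ref{psi}) defines a state $\psi$ on $D$. Since $\zeta$ is cyclic, the GNS representation of $\psi$ is $\rho$.

Write $\varphi_n=\sum_jf_j(\cdot)c_j$, a finite sum with $f_j\in C_*$ and $c_j\in C_0$. Define a normal map
\[
\Psi_n\colon\cN\to\rho(D)'',\qquad\Psi_n(X):=\sum_j(\id\otimes f_j)(X)\,\sL_{1\otimes c_j}.
\]
It equals $\rho\circ(\id\otimes\varphi_n)$ on the $\sigma$-weakly dense $*$-algebra $N_0\odot C\subset D$. Hence $\|\Psi_n\|_\cb\leq\Lambda$ by Kaplansky's density theorem. By normality and (\ref{slice}),
\[
\Psi_n(\pi(x)\theta(y))=\sL_{(\id\otimes\varphi_n)(x)}\sR_y\longrightarrow\sL_x\sR_y\quad\sigma\text{-weakly}.
\]
Any point $\sigma$-weak cluster point of $(\Psi_n)$ will do for $\Psi$.
\end{proof}

For $u\in\cN_{qMq}(A)$, put $W_u:=\pi(u)\theta(u^*)$. These elements form a subgroup of the unitary group of $\pi(q)D\pi(q)$, and
\[
W_u\pi(x)\theta(y)W_u^*=\pi(uxu^*)\theta(uyu^*).
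\]
We have $\psi(\pi(q))=1$ and $E_A(uyu^*)=uE_A(y)u^*$. So (\ref{psi}) shows that $\psi$ is invariant under the group of unitaries $W_u+1-\pi(q)$. Let $\omega$ be the invariant state on $\cN$ given by Lemma \ref{key}.

By (\ref{ac}), $\omega\circ\pi$ is normal on $M$, because $\psi\circ\pi$ is. For $a\in\cU(A)$ we have $\rho(W_a)\zeta=a\otimes a^*=\zeta$. Thus (\ref{ac}), applied to the constant net $1-W_a$, gives $\omega(W_a)=1$. In particular $\omega(\pi(q))=1$.

From now on $\cN$ acts standardly on $H:=L^2(N)\otimes L^2(C)$, with conjugation $J:=J_N\otimes J_C$. Apply Lemma \ref{day} to $\omega$, the projection $\pi(q)$ and the group of all $W_u$. Let $\Omega$ be a weak$^*$ cluster point of the resulting vector states on $\B(H)$. Then:
\begin{itemize}
\item[(a)] the states $x\mapsto\Omega(\pi(x))$ and $x\mapsto\Omega(J\pi(x^*)J)$ on $M$ both equal $\omega\circ\pi$, and so are normal;
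\item[(b)] $\Omega(W_a)=1$ for $a\in\cU(A)$;
\item[(c)] $\Omega(W_uJW_uJ)=1$ for $u\in\cN_{qMq}(A)$.
\end{itemize}
Recall that if a state takes the value $1$ at a contraction $Z$, then its GNS vector is fixed by $Z$ and $Z^*$.

\bigskip
\noindent
{\bf Claim 2.} \textit{The state $\Omega$ vanishes on $\B(L^2(N))\odot\cI$.}

\begin{proof}[\bf Proof of Claim 2]
By the Cauchy--Schwarz inequality, it suffices to show that $\Omega(T)=0$ for $T:=\pi(1\otimes cec^*)$ and $c\in C$. Let $\eta$ be the GNS vector of $\Omega$, and put $\kappa_n:=W_{a_n}T\eta$. By (b), $\langle\kappa_n,\eta\rangle=\Omega(T)$ for all $n$.

Put $x:=1\otimes c$ and $d_{m,n}:=E(x^*a_m^*a_nx)x^*\in M$. Since $(1\otimes e)y(1\otimes e)=(1\otimes e)E(y)$ for $y\in M$, we have
\[
TW_{a_m}^*W_{a_n}T=\theta(a_n^*a_m)\,\pi(1\otimes ce)\,\pi(d_{m,n}).
\]
For fixed $m$, the bounded sequence $(d_{m,n})_n$ tends to $0$ strongly by (\ref{popa}). Hence, by (a),
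\[
|\langle\kappa_n,\kappa_m\rangle|\leq\|c\|\,\Omega(\pi(d_{m,n}^*d_{m,n}))^{1/2}\longrightarrow0\qquad(n\to\infty).
\]
A weak cluster point of $(\kappa_n)$ thus lies in the closed span of the $\kappa_m$ and is orthogonal to all of them. So $\kappa_n\to0$ weakly, and $\Omega(T)=0$.
\end{proof}

We now use leg numbering on $\tilde H:=L^2(N)\otimes L^2(C)\otimes L^2(C)$. Note that $(J\cN J)_{13}$ commutes with $(N\vt\B(L^2(C)))_{12}$.

\bigskip
\noindent
{\bf Claim 3.} \textit{There is a state $\tilde\Omega$ on $\B(\tilde H)$ such that $\tilde\Omega(X_{12}(JYJ)_{13})=\Omega(XJYJ)$ for all $X,Y\in D_0$.}

\begin{proof}[\bf Proof of Claim 3]
Take finitely many $X_j,Y_j\in D_0$ and put $S:=\sum_j(X_j)_{12}(JY_jJ)_{13}$. For $X\in\cN$, write $X^{(n)}:=(\id\otimes\varphi_n)(X)\in N\odot C_0$. The normal map $\varphi_m':=J_C\varphi_m(J_C\cdot J_C)J_C$ on $C'$ has cb norm at most $\Lambda$. So the element
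\[
S_{n,m}:=(\id\otimes\varphi_n\otimes\varphi_m')(S)=\sum_j(X_j^{(n)})_{12}(JY_j^{(m)}J)_{13}
\]
of $\B(L^2(N))\odot C_0\odot J_CC_0J_C$ has norm at most $\Lambda^2\|S\|$. Its image under $\id\otimes\vartheta$ differs from $\sum_jX_j^{(n)}JY_j^{(m)}J$ by an element of $\B(L^2(N))\odot\cI$. Claim 2 gives
\[
\Big|\Omega\Big(\sum_jX_j^{(n)}JY_j^{(m)}J\Big)\Big|\leq\Lambda^2\|\vartheta\|_\cb\|S\|.
\]
By (a) and the Cauchy--Schwarz inequality, the functionals $x\mapsto\Omega(\pi(x)Z)$ and $x\mapsto\Omega(J\pi(x^*)JZ)$ are normal on $M$ for each $Z\in\B(H)$. Also $(\pi(x)\theta(y))^{(n)}=\pi((\id\otimes\varphi_n)(x))\theta(y)$. By (\ref{slice}), we may therefore take the limit first in $n$ and then in $m$, and remove the superscripts.

Thus $S\mapsto\Omega(\sum_jX_jJY_jJ)$ is a well defined bounded functional on the unital $*$-algebra of all such $S$. It is unital, and it is nonnegative on elements of the form $S^*S$. So it is a state on the norm closure, and it extends to a state on $\B(\tilde H)$.
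\end{proof}

To conclude, put $\chi(S):=\tilde\Omega(\pi(S)_{12})$ for $S\in q\cM q$. This is a state, and it is normal on $qMq$ by (a). For $u\in\cN_{qMq}(A)$, the contraction $Z_u:=(W_u)_{12}(JW_uJ)_{13}$ satisfies $\tilde\Omega(Z_u)=1$ by (c). Therefore
\[
\chi(S)=\tilde\Omega(Z_u\pi(S)_{12}Z_u^*)=\tilde\Omega(\pi(uSu^*)_{12}Z_q)=\chi(uSu^*).
\]
For fixed $S$, the functional $x\mapsto\chi(xS)-\chi(Sx)$ on $qMq$ is normal by the Cauchy--Schwarz inequality. It vanishes on $\cN_{qMq}(A)$, hence on $P$. So $\chi$ is $P$-central, as required.
\end{proof}

\subsection{\bf Proof of Theorem \ref{A}}

Take $C:=L^\infty(\G)$ with the trace $h$, $C_1:=\mathbb C$ and $C_0:=\Cr$. Let $e$ be the projection onto $\mathbb C\hat1$. Then $\cI$ contains the compact operators, so the assumptions on $C$ in Theorem \ref{general} hold. We apply that theorem to $\Delta(A)\subset\tilde M:=M\vt C$, with $M$ in the role of $B$. Put $\tilde\cM:=M\vt\B(L^2(C))$.

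We have $E_{M\otimes1}\circ\Delta=E_B(\cdot)\otimes1$, so $\Delta$ preserves the trace. Moreover $\sum_i(u_{ik}^*\otimes1)\Delta(u_{ij})=1\otimes u_{kj}$. Taking adjoints, we see that $\Delta(M)(M\otimes1)$ spans a dense subspace of $L^2(\tilde M)$. Hence
\[
V\colon L^2(M)\otimes_BL^2(M)\to L^2(\tilde M),\qquad V(x\otimes_By):=\Delta(x)(y\otimes1),
\]
is a unitary. It intertwines the right $M$-actions, and it carries the left $M$-action to $\Delta$.

First, $\Delta(A)$ is amenable relative to $M\otimes1$. Let $v\colon L^2(M)\to L^2(\tilde M)$ be the isometry $x\mapsto\Delta(x)$. It is right $B$-linear, and $\Delta(x)v=vx$ for $x\in M$. So $S\mapsto v^*Sv$ is an $M$-bimodular u.c.p.\ map from $\tilde\cM$ to $\langle M,e_B\rangle$. On $\tilde M$ it equals $\Delta^{-1}\circ E_{\Delta(M)}$, which preserves the trace. Composing it with the given $A$-central state on $q\langle M,e_B\rangle q$ proves the assertion.

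Next, suppose that $A\not\preceq_MB$, and take $a_n$ as in (\ref{popa}). For $X=\Delta(x)(y\otimes1)$ and $X'=\Delta(x')(y'\otimes1)$, we have
\[
\|E_{M\otimes1}(X'^*\Delta(a_n)X)\|_2=\|y'^*E_B(x'^*a_nx)y\|_2\to0.
\]
Approximating first $X$ and then $X'$ in $\|\cdot\|_2$, we get the same convergence for all $X,X'\in\tilde M$. So $\Delta(A)\not\preceq_{\tilde M}M\otimes1$.

Theorem \ref{general} now gives a state on $\Delta(q)\tilde\cM\Delta(q)$ which is central for $\Delta(\cN_{qMq}(A)'')$ and restricts to the normalized trace on $\Delta(q)\tilde M\Delta(q)$. Compose it with the $*$-homomorphism $\langle M,e_B\rangle\to\tilde\cM$, $S\mapsto V(S\otimes_B1)V^*$, which extends $\Delta$. This gives (ii). \qed

\subsection{\bf Proof of Theorem \ref{B}}

Take $C:=C_h$, which has the $\rm W^*$CBAP, $C_1:=L\R$ and $C_0:=\Cr\rtimes_{\rm r}\R$. Put $e:=p_0\otimes1$, where $p_0$ is the projection of $L^2(\G)$ onto $\mathbb C\hat1$. The identity $ece=eE_1(c)$ holds for $c=\pi_h(a)(1\otimes\lambda_t)$ because $h$ is $\sigma^h$-invariant. It follows for all $c\in C$ by normality.

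Let $u\in\mathrm{Pol}(\G)$ be an eigenvector of $\sigma^h$. Then $\pi_h(u)=u\otimes m$, where $m$ is multiplication by a character of $\R$. Hence $e\pi_h(u)^*=p_0u^*\otimes m^*$. Since $m$ is unitary, $\cI$ contains $Rp_0u^*\otimes S$ for all $R\in\B(L^2(\G))$ and $S\in\B(L^2(\R))$. The vectors $u\hat1$ are total in $L^2(\G)$, so
\[
\K(L^2(\G))\otimes_{\min}\B(L^2(\R))\subset\cI.
\]
Thus condition $\rm(AOC)^+$ provides the map $\vartheta$ of Theorem \ref{general}.

Finally, $A$ is injective, so $E_A\colon qMq\to A$ extends to a conditional expectation $q\cM q\to A$. Composing it with $\tau$ shows that $A$ is amenable relative to $B$. Theorem \ref{general} applies and gives (i) or (ii). \qed

\subsection{\bf Proof of the corollary}

This is the usual passage to cores \cite{HR10,Is13}. Let $Q\subset L^\infty(\G)$ be non-amenable and with expectation, and suppose that $A\subset Q$ is a Cartan subalgebra. Take a nonzero central projection $z\in Q$ such that $Qz$ has no amenable direct summand. Then $z\in A$ and $Az$ is diffuse.

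Choose a faithful normal state $\phi$ on $L^\infty(\G)$ which is preserved by the expectations onto $Q$ and $A$. We have inclusions of cores
\[
A\vt L_\phi\R=C_\phi(A)\subset C_\phi(Q)\subset C_\phi(L^\infty(\G))\simeq C_h,
\]
where the isomorphism fixes $L^\infty(\G)$ and preserves the trace. Let $r\in L_\phi\R$ be a nonzero projection of finite trace, and put $q:=zr$. Then $C_\phi(A)q$ is a Cartan subalgebra of $qC_\phi(Q)q$ (see \cite[Subsection 2.1]{Is12}).

Take unitaries $a_n\in Az$ which converge weakly to $0$. For $b,b'\in L^\infty(\G)$ and square integrable $f,f'\in L\R\subset C_h$, we have
\[
\|E_{L\R}((bf)^*a_nb'f')\|_2=|h(b^*a_nb')|\,\|f^*f'\|_2\to0.
\]
The elements $bf$ are total in $L^2(C_h)$. Approximating one variable at a time, we get $\|E_{L\R}(x^*a_ny)\|_2\to0$ for all $x,y\in qC_h$. So the unitaries $a_nq$ show that $C_\phi(A)q\not\preceq_{C_h}L\R$. By Theorem \ref{B} with $B=\mathbb C$, the algebra $qC_\phi(Q)q$ has a hypertrace and hence is amenable. Letting $r\nearrow1$, we find that $C_\phi(Q)z$ is amenable. By Takesaki duality so is $Qz$, a contradiction. \qed

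\section{\bf Further remarks}

\subsection{\bf The role of the Cowling--Haagerup constant}

The constant $\Lambda$ affects only the norm of the vector $\xi$ in Lemma \ref{key} and the preliminary bound in Claim 3. Neither size matters. In the first case we need only that a closed convex set avoids $0$. In the second, a bounded unital functional which is positive on a dense $*$-subalgebra automatically has norm $1$. This is why the approximate identity does not have to be optimized.

\subsection{\bf Weaker hypotheses}

The proof shows that Theorem \ref{B} remains true when $A$ is only amenable relative to $B$. In both theorems, complete boundedness of $\vartheta$ can replace complete positivity.

\end{document}
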